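# Measures of maximal dimension by completing a square

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wolf proved that a hyperbolic polynomial automorphism of $\mathbb C^2$ has an ergodic measure of maximal Hausdorff dimension, and only finitely many. We give a half-page proof. Completing a square puts these measures in bijection with the zeros of one real analytic function of one variable. The same proof gives existence and finiteness for hyperbolic sets of surface diffeomorphisms. A separate example shows that a hyperbolic Hénon map can have more than one measure of maximal dimension.

## 1. Introduction

Let $g$ be a polynomial automorphism of $\mathbb C^2$ of dynamical degree $d\ge2$. Let $K^\pm$ be the sets of points with bounded forward and backward orbits, and put $K=K^+\cap K^-$ and $J=\partial K^+\cap\partial K^-$. We assume that $g$ is *hyperbolic*, that is, that $J$ is a hyperbolic set.

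For a probability measure $\nu$ put $\dim\nu=\inf\{\dim_H A:\nu(A)=1\}$. The *dynamical dimension* of $g$ is
$$
\delta=\sup\{\dim\nu:\ \nu\text{ invariant and ergodic, with entropy }h_\nu>0\}.
$$
A *measure of maximal dimension* is an ergodic invariant probability measure with $\dim\nu=\delta$.

**Theorem 1** (Wolf [Wo, Theorem 1.1]). *The set of measures of maximal dimension of $g$ is nonempty and finite.*

### Previous work

The existence question goes back to McCluskey and Manning [MM]. The difficulty is that a limit of ergodic measures need not be ergodic.

Wolf first treats the case in which some measure has dimension $\dim_H J$, using the dimension theory of $J$. In the remaining case he differentiates the dimension along a curve of equilibrium states and determines where it is monotone. He then matches each term of a maximizing sequence with an equilibrium state having the same Lyapunov exponents.

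Barreira and Wolf [BW] proved existence for mixing locally maximal hyperbolic sets of surface diffeomorphisms, using a two-parameter family of equilibrium states. Chen, Luo and Zhao extended this to average conformal hyperbolic sets; see [DHT, §1.3]. Rams [Ra] showed that uniqueness fails for linear horseshoes.

Buzzi, Kloeckner and Leplaideur [BKL] developed a general theory of nonlinear variational problems, based on Legendre duality between entropy and pressure. It includes an existence theorem, and a finiteness theorem for analytic functions of the integral of a single potential. We use none of these results.

### What is new

The main contribution is the proof in §3. It obtains existence, finiteness and an exact description of the maximizing measures from one identity. Its only inputs are the three classical facts in §2, all of which Wolf also uses. It has no case distinction and takes no limit of measures. It needs neither the formula for the derivative of pressure, nor Legendre duality, nor the dimension of $J$ or its slices.

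The later sections are not needed for Theorem 1. In §4 we recover Wolf's more precise statement [Wo, Theorem 5.1]. We also obtain a one-parameter formula for $\delta$, and add finiteness to the Barreira–Wolf theorem. In §5 we show that uniqueness, which Wolf asked about, can fail. To my knowledge these last three results are new.

The elementary devices have a history. The formula $xy/(x+y)=\min_p\bigl(p^2x+(1-p)^2y\bigr)$ is the variational description of resistors in parallel [AD]. Maximizing a ratio by subtracting the optimal multiple of its denominator is standard in fractional programming [Di]. Replacing a nonlinear energy by a family of linear ones is familiar from mean-field theory; see [BKL, BPL]. As in [Wo], finiteness ultimately comes from analyticity of pressure.

## 2. Three classical facts

Let $\mathcal E$ be the set of ergodic invariant probability measures on $J$. Let $E^u\oplus E^s$ be the hyperbolic splitting, and put
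$$
u=\log\|Dg|_{E^u}\|,\qquad s=-\log\|Dg|_{E^s}\|,\qquad x_\nu=\int u\,d\nu,\qquad y_\nu=\int s\,d\nu .
$$

**(A) Hyperbolic structure** [BS1, BS3]. The set $J$ is compact, locally maximal and topologically mixing, with topological entropy $\log d$. The nonwandering set consists of $J$ and finitely many periodic sinks or sources. The bundles $E^u,E^s$ are complex line bundles. They are Hölder continuous [KH, §19.1], and hence so are $u$ and $s$.

The Birkhoff sums of $u$ and $s$ are $\log\|Dg^n|_{E^u}\|$ and $-\log\|Dg^n|_{E^s}\|$. So hyperbolicity gives $c>0$ with $x_\nu,y_\nu\ge c$ for all $\nu\in\mathcal E$.

**(B) Young's formula.** For every $\nu\in\mathcal E$,
$$
\dim\nu=h_\nu\Bigl(\frac1{x_\nu}+\frac1{y_\nu}\Bigr).
$$
Young [Y] proved this for surfaces. By [LY, BPS] it holds in any dimension when, as here, the only Lyapunov exponents are $x_\nu>0$ and $-y_\nu<0$.

**(C) Equilibrium states.** The pressure of a continuous function $\varphi$ on $J$ satisfies [Wa, Chapter 9]
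$$
P(\varphi)=\sup_{\nu\in\mathcal E}\Bigl(h_\nu+\int\varphi\,d\nu\Bigr).
$$
If $\varphi$ is Hölder, exactly one $\nu\in\mathcal E$ attains the supremum [Bo, Theorem 4.1]. It is called the *equilibrium state* of $\varphi$. Moreover, $P$ is real analytic on the space of Hölder functions of any fixed exponent [Ru, Chapter 7].

By (A), every ergodic measure of positive entropy belongs to $\mathcal E$, and such measures exist because $P(0)=\log d>0$. Together with (B), this gives
$$
0<\delta=\sup_{\nu\in\mathcal E}\dim\nu\le \frac{2\log d}{c}.
$$

## 3. The proof

For $p\in\mathbb R$ define
$$
\psi_p=p^2u+(1-p)^2s,\qquad Q(p)=P(-\delta\psi_p),
$$
and let $\mu_p\in\mathcal E$ be the equilibrium state of $-\delta\psi_p$. For $\nu\in\mathcal E$ put
$$
p_\nu=\frac{y_\nu}{x_\nu+y_\nu}\in(0,1).
$$
The following statement contains Theorem 1.

**Theorem 2.** *The zero set $Z$ of $Q$ is a nonempty finite subset of $(0,1)$. The map $p\mapsto\mu_p$ is a bijection from $Z$ onto the set of measures of maximal dimension, with inverse $\nu\mapsto p_\nu$.*

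**Proof.** Let $p\in\mathbb R$ and $\nu\in\mathcal E$, and write $x=x_\nu$, $y=y_\nu$. Completing the square and rewriting (B), we have
$$
\int\psi_p\,d\nu=\frac{xy}{x+y}+(x+y)(p-p_\nu)^2,
\qquad h_\nu=\frac{xy}{x+y}\dim\nu .
$$
Therefore
$$
\boxed{\ \delta\int\psi_p\,d\nu-h_\nu=\frac{xy}{x+y}\,(\delta-\dim\nu)+\delta\,(x+y)(p-p_\nu)^2\ }\tag{$*$}
$$
Both terms on the right are nonnegative. By (C), the minimum over $\nu$ of the left side is $-Q(p)$, and it is attained only at $\mu_p$. In particular $Q\le0$.

*The bijection.* Asking when each side of $(*)$ vanishes gives
$$
\bigl[\,Q(p)=0\ \text{ and }\ \nu=\mu_p\,\bigr]\iff\bigl[\,\dim\nu=\delta\ \text{ and }\ p=p_\nu\,\bigr].
$$
This is the asserted bijection, and it shows that $Z\subset(0,1)$.

*Existence.* Taking $p=p_\nu$ in $(*)$, and using $xy/(x+y)\le x\le\|u\|_\infty$, we get
$$
0\le -Q(p_\nu)\le\|u\|_\infty\,(\delta-\dim\nu).
$$
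The right side can be made arbitrarily small, so $\sup_{[0,1]}Q=0$. Since $Q$ is continuous, it has a zero.

*Finiteness.* By (C), $Q$ is real analytic on $\mathbb R$. All its zeros lie in $(0,1)$, so it is not identically zero. Its zeros therefore have no accumulation point, and there are finitely many. $\square$

## 4. Complements

### 4.1. Wolf's description of the maximizing measures

Let $\nu_t$ be the equilibrium state of $-tu$. The functions $P^u(t)=P(-tu)$ and $P^s(t)=P(-ts)$ are continuous, and their difference quotients are at most $-c$. So they have unique zeros $t^u$ and $t^s$.

The number $b=-\log|\det Dg|$ is constant. As in [Wo], we replace $g$ by $g^{-1}$ if necessary so that $b\ge0$.

**Corollary 3** (cf. [Wo, Theorem 5.1]). *If $b>0$, every measure of maximal dimension equals $\nu_t$ for some $t$ with $t^s<t<t^u$. If $b=0$, then $t^s=t^u$, and $\nu_{t^u}$ is the only measure of maximal dimension.*

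**Proof.** The two complex Lyapunov exponents add up to $\log|\det Dg|$, so $y_\nu=x_\nu+b$ for all $\nu\in\mathcal E$. Hence $P^s(t)=P^u(t)-tb$ for all $t$.

Let $p\in Z$ and $t=\delta\bigl(p^2+(1-p)^2\bigr)$. Then $\delta\int\psi_p\,d\nu-tx_\nu$ does not depend on $\nu$, so $\mu_p=\nu_t$. Write $h,x,y$ for the values of $h_\nu,x_\nu,y_\nu$ at this measure. Then
$$
P^u(t)=h-tx,\qquad P^s(t)=h-ty.
$$
By Theorem 2, $p=y/(x+y)$ and $\delta=h/x+h/y$. Thus $h>0$, $\delta p=h/x$ and $\delta(1-p)=h/y$, so
$$
t=p\,\frac hx+(1-p)\,\frac hy .
$$
If $b>0$, then $h/y<t<h/x$. This gives $P^s(t)<0<P^u(t)$, that is, $t^s<t<t^u$. If $b=0$, then $t=h/x=h/y$, so $P^u(t)=P^s(t)=0$. $\square$

### 4.2. A formula for the dynamical dimension

For $p\in[0,1]$ put
$$
r(p)=\sup_{\nu\in\mathcal E}\frac{h_\nu}{p^2x_\nu+(1-p)^2y_\nu}.\tag{1}
$$
The denominators lie between two positive constants, so $P(-t\psi_p)$ has the same sign as $r(p)-t$. Taking $t=\delta$, and using $Q\le 0$ and $Z\neq\emptyset$, we obtain the following.

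**Corollary 4.** *The number $r(p)$ is the unique root $t$ of $P(-t\psi_p)=0$. We have $\delta=\max_{[0,1]}r$, and the maximum is attained exactly on $Z$.*

### 4.3. Surface diffeomorphisms

The constant Jacobian played no role in §3. Consider a topologically mixing, locally maximal hyperbolic set of positive entropy for a $C^2$ surface diffeomorphism. The functions $u,s$ are again Hölder, their integrals are bounded below by a positive constant, and (B) and (C) hold by the same references. So the proof applies word for word.

**Corollary 5.** *Theorem 2 and Corollary 4 hold for such a set, with $\delta$ the supremum of the dimensions of the ergodic measures on it. In particular, this supremum is attained, and by only finitely many ergodic measures.*

## 5. "Finite" cannot be replaced by "unique"

**Theorem 6.** *For every sufficiently large integer $N$ there is $\alpha\in(0,1)$ such that the Hénon map*
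$$
g_\alpha(z,w)=\Bigl(w,\ f(w)+\frac zN\Bigr),\qquad f(w)=100\,(4N^\alpha w^N-1)(w^{N^2}-1),
$$
*is hyperbolic and has at least two measures of maximal dimension.*

The map has two sub-horseshoes, with $N$ and $N^2$ branches. We show that the maximum jumps from near one to near the other as $\alpha$ varies.

**Proof.** All asymptotic notation refers to $N\to\infty$ and is uniform in $\alpha\in[0,1]$ and in the point or measure concerned.

*Step 1: the polynomial.* Put $A=4N^\alpha$, $W_1=Aw^N$ and $W_2=w^{N^2}=(W_1/A)^N$. Then
$$
wf'(w)=100\bigl(NW_1(W_2-1)+N^2W_2(W_1-1)\bigr).
$$
The set $V=\{|f|\le4\}$ is the union of the two compact sets $V_i=\{w\in V:|W_i-1|\le1/5\}$. On both, $|w|=1+o(1)$.

On $V_1$ we have $|W_2|\le(3/10)^N$, so $V_1$ and $V_2$ are disjoint. On $V_2$ we have $|W_1|=A(1+o(1))$, and hence $|W_1-1|\asymp A$. It follows that
$$
|f'|\asymp N\ \text{ on }V_1,\qquad |f'|\asymp N^{2+\alpha}\ \text{ on }V_2.\tag{2}
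$$
Thus $f$ has no critical value in the disc $\{|\zeta|<4\}$. It has $N+N^2$ inverse branches there, with disjoint images in $\{|w|<2\}$ and derivatives $O(1/N)$. Counting the zeros of $f$ shows that $N$ branches map into $V_1$ and $N^2$ into $V_2$.

*Step 2: coding and hyperbolicity.* The orbits in $K$ are the sequences $(w_{n-1},w_n)_{n\in\mathbb Z}$ with $R=\sup|w_n|<\infty$ and
$$
f(w_n)=w_{n+1}-w_{n-1}/N .
$$
Here $|f(w_n)|\le2R$, whereas $|f(w)|\ge3|w|$ for $|w|\ge2$. Hence $R\le2$, and so $|f(w_n)|\le3$.

For any sequence $(\phi_n)$ of inverse branches, the map
$$
(w_n)\mapsto\bigl(\phi_n(w_{n+1}-w_{n-1}/N)\bigr)
$$
is a uniform contraction of the closed ball of radius $2$ in $\ell^\infty(\mathbb Z)$. So every itinerary belongs to exactly one point of $K$. The itinerary map is continuous and $K$ is compact, so $g_\alpha|_K$ is conjugate to the full shift on $N+N^2$ symbols.

The derivative is $Dg_\alpha(\xi,\eta)=(\eta,\ f'(w)\eta+\xi/N)$. By (2), over $K$ it strictly preserves and expands the cone $|\xi|\le|\eta|$. Its inverse does the same for the cone $|\eta|\le|\xi|$. Hence $K$ is a hyperbolic set of saddle type, $g_\alpha$ is hyperbolic, and
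$$
u=\log|f'(w)|+O(1).\tag{3}
$$
Every point of $K$ is nonwandering, so $K=J$ by (A).

Along an orbit, $E^u$ is spanned by vectors $(m_n,1)$ with $|m_n|\le1$ and $m_{n+1}=1/(f'(w_n)+m_n/N)$. For fixed $N$, both $(w_n)$ and $(m_n)$ are thus fixed points of uniform contractions that depend continuously on $\alpha$, uniformly in the itinerary. So $u$, viewed as a function on the shift space, depends continuously on $\alpha$ in the supremum norm.

*Step 3: locating the maximizing measures.* Put $L=\log N$. For $\nu\in\mathcal E$ put
$$
\theta=\nu\{(z,w):w\in V_2\},\qquad \ell=1+(1+\alpha)\theta\in[1,2+\alpha].
$$
By (2), (3) and $|\det Dg_\alpha|=1/N$,
$$
x_\nu=\ell L+O(1),\qquad y_\nu=x_\nu+L,\qquad p_\nu=\frac{\ell+1}{2\ell+1}+o(1).\tag{4}
$$
The partition by the zeroth symbol is generating, so $h_\nu\le(1+\theta)L+\log2$. Now (B) gives
$$
\dim\nu\le F_\alpha(\ell)+o(1),\qquad
F_\alpha(\ell)=\frac{\ell+\alpha}{1+\alpha}\Bigl(\frac1\ell+\frac1{\ell+1}\Bigr).
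$$
The uniform Bernoulli measures on the two groups of symbols have entropies $L$ and $2L$. Their dimensions are therefore $F_\alpha(1)+o(1)$ and $F_\alpha(2+\alpha)+o(1)$.

The derivative $F_\alpha'(\ell)$ has the sign of $1-\alpha-\alpha(1+1/\ell)^2$. This expression is nondecreasing in $\ell$ and vanishes at most once. So $F_\alpha$ attains its maximum $M_\alpha$ on $[1,2+\alpha]$ only at endpoints. Comparing with the two Bernoulli measures, we see that every measure of maximal dimension satisfies
$$
F_\alpha(\ell)\ge M_\alpha-o(1).\tag{5}
$$

Let $Z_\alpha$ be the set $Z$ for $g_\alpha$. By Theorem 2 it consists of the numbers $p_\nu$ with $\nu$ of maximal dimension. For large $N$, (4) and (5) have three consequences.

1. $Z_0\subset(0,5/8)$. Indeed, $F_0$ is strictly increasing, so $\ell=2+o(1)$ and $p_\nu=3/5+o(1)$.
2. $Z_1\subset(5/8,1)$. Indeed, $F_1$ is strictly decreasing, so $\ell=1+o(1)$ and $p_\nu=2/3+o(1)$.
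3. $5/8\notin Z_\alpha$ for every $\alpha$. Indeed, $p_\nu=5/8$ forces $\ell=3/2+o(1)$. This contradicts (5), because $M_\alpha-F_\alpha(3/2)$ is a positive continuous function of $\alpha\in[0,1]$.

*Step 4: the crossing.* Fix such an $N$, and let $r_\alpha$ be the function (1) for $g_\alpha$. Under the coding, $h_\nu$ does not depend on $\alpha$. By Step 2, $x_\nu$ and $y_\nu=x_\nu+L$ are continuous in $\alpha$, uniformly in $\nu$. Hence $r_\alpha(p)$ is jointly continuous, and so
$$
\Gamma(\alpha)=\max_{[0,5/8]}r_\alpha-\max_{[5/8,1]}r_\alpha
$$
is continuous.

By Corollary 4 and consequences 1 and 2, $\Gamma(0)>0>\Gamma(1)$. Choose $\alpha\in(0,1)$ with $\Gamma(\alpha)=0$. Then $Z_\alpha$ meets both intervals, and by consequence 3 it does not contain their common endpoint. So it has at least two points, and Theorem 2 gives two distinct measures of maximal dimension. $\square$

## References

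[AD] W. N. Anderson and R. J. Duffin, *Series and parallel addition of matrices*, J. Math. Anal. Appl. 26 (1969), 576–594.

[BKL] J. Buzzi, B. Kloeckner and R. Leplaideur, *Nonlinear thermodynamical formalism*, arXiv:2002.00576.

[Bo] R. Bowen, *Equilibrium States and the Ergodic Theory of Anosov Diffeomorphisms*, Lecture Notes in Math. 470, Springer, 1975.

[BPL] J.-B. Bru, W. de Siqueira Pedra and A. O. Lopes, *Abstract theory of Bogoliubov linearizations with application to nonlinear thermodynamic formalism*, arXiv:2605.23576.

[BPS] L. Barreira, Ya. Pesin and J. Schmeling, *Dimension and product structure of hyperbolic measures*, Ann. of Math. 149 (1999), 755–783.

[BS1] E. Bedford and J. Smillie, *Polynomial diffeomorphisms of $\mathbb C^2$: currents, equilibrium measure and hyperbolicity*, Invent. Math. 103 (1991), 69–99.

[BS3] E. Bedford and J. Smillie, *Polynomial diffeomorphisms of $\mathbb C^2$. III*, Math. Ann. 294 (1992), 395–420.

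[BW] L. Barreira and C. Wolf, *Measures of maximal dimension for hyperbolic diffeomorphisms*, Comm. Math. Phys. 239 (2003), 93–113.

[DHT] Y. Dong, X. Hou and X. Tian, *Abundance of Smale's horseshoes and ergodic measures via multifractal analysis and various quantitative spectrums*, arXiv:2207.02403.

[Di] W. Dinkelbach, *On nonlinear fractional programming*, Management Sci. 13 (1967), 492–498.

[KH] A. Katok and B. Hasselblatt, *Introduction to the Modern Theory of Dynamical Systems*, Cambridge Univ. Press, 1995.

[LY] F. Ledrappier and L.-S. Young, *The metric entropy of diffeomorphisms. Part II*, Ann. of Math. 122 (1985), 540–574.

[MM] H. McCluskey and A. Manning, *Hausdorff dimension for horseshoes*, Ergodic Theory Dynam. Systems 3 (1983), 251–260.

[Ra] M. Rams, *Measures of maximal dimension for linear horseshoes*, Real Anal. Exchange 31 (2005/06), 55–62.

[Ru] D. Ruelle, *Thermodynamic Formalism*, Addison-Wesley, 1978.

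[Wa] P. Walters, *An Introduction to Ergodic Theory*, Graduate Texts in Math. 79, Springer, 1982.

[Wo] C. Wolf, *On measures of maximal and full dimension for polynomial automorphisms of $\mathbb C^2$*, Trans. Amer. Math. Soc. 355 (2003), 3227–3239. Theorem numbers refer to arXiv:math/0104014.

[Y] L.-S. Young, *Dimension, entropy and Lyapunov exponents*, Ergodic Theory Dynam. Systems 2 (1982), 109–124.
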